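# Traces of intersections of Sobolev spaces and the optimal regularity of extension operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the trace space of $W^{s,p}\cap W^{t,q}$ on Lipschitz boundaries and on compact Ahlfors regular sets, for integer and fractional orders outside a discrete exceptional set. On Lipschitz boundaries we decide exactly when a bounded linear extension operator exists. When none exists, we find the optimal Hölder exponent of a nonlinear one. For the space $W^{1,p}\cap L^q$, $p^*<q<\infty$, studied by Denk, Gmeineder and Stephan, there is no bounded linear extension operator, and the optimal exponent is $1-\frac1p+\frac1q$.

## 1. Introduction

### 1.1. Known results

For a single Sobolev space the trace problem is classical. It was solved by Gagliardo [G] for $W^{1,p}$ on Lipschitz domains, and by Jonsson and Wallin [JW] for higher and fractional orders on Ahlfors regular sets.

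For intersections in which the two integrability exponents interact, the best result I know is due to Denk, Gmeineder and Stephan [DGS]. For a bounded Lipschitz domain $\Omega\subset\mathbb R^n$, $1<p<n$ and $p^*=\frac{np}{n-p}<q\le\infty$, they prove
$$\operatorname{Tr}\,(W^{1,p}\cap L^q)(\Omega)=(W^{1-1/p,p}\cap L^r)(\partial\Omega),\qquad r=1+q\Big(1-\frac1p\Big),\tag{1}$$
together with a homogeneous version on the half-space. For $q<\infty$ their extension operator is nonlinear. They prove that it is continuous, without a modulus, and report that they could not obtain the result with a linear operator.

Linear extension is known to be impossible in limiting cases where the trace has no smoothness. See Peetre [P] for $W^{1,1}$, and Burenkov–Gol'dman [BG] and Chikalov [C] for limiting Besov spaces.

This paper extends (1) to intersections of two Sobolev spaces of general order, and determines how regular an extension operator can be. The second result is new already in the setting of (1).

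### 1.2. Setting

Functions are real valued and $n\ge2$. For noninteger $s$, $W^{s,p}=B^s_{p,p}$, and $W^{0,q}=L^q$.

Let $0<d<n$, and let $K\subset\mathbb R^n$ be a nonempty compact $d$-set. This means that $\mu=\mathcal H^d|_K$ satisfies $\mu(B(y,\rho))\simeq\rho^d$ for $y\in K$ and $0<\rho\le1$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. Put
$$X=W^{s,p}(\mathbb R^n),\quad Z=W^{t,q}(\mathbb R^n),\quad \kappa=n-d,\quad \sigma=s-\frac\kappa p,\quad \tau=t-\frac\kappa q,\quad k=\lfloor\sigma\rfloor .$$
Theorems 1 and 2 assume the following.

**(H)** $1<p<\infty$, $\sigma>0$, $\sigma\notin\mathbb N$, $t\ge0$ and $\tau\le\sigma$. Either $1<q<\infty$ and $\tau\notin\mathbb N_0$, or $(t,q)=(0,\infty)$.

The condition $\tau\le\sigma$ only orders the two spaces. The nonintegrality conditions are automatic for integer $s,t$ when $\kappa=1$.

For a jet $f=(f_\alpha)_{|\alpha|\le k}$ of functions on $K$, let
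$$P_yf(x)=\sum_{|\alpha|\le k}f_\alpha(y)\frac{(x-y)^\alpha}{\alpha!},\qquad Q_\alpha f(y,z)=f_\alpha(y)-(D^\alpha P_zf)(y).$$
The Besov space $B^\sigma_p(K)$ of [JW] has the norm
$$\|f\|_{B^\sigma_p(K)}^p=\sum_{|\alpha|\le k}\Big(\|f_\alpha\|_p^p+\iint\frac{|Q_\alpha f(y,z)|^p}{|y-z|^{d+(\sigma-|\alpha|)p}}\,d\mu(y)\,d\mu(z)\Big).$$

We use the restriction theorem of [JW, Chapters V–VII]. Let $1<p<\infty$ and let $\sigma>0$ be noninteger. For $u\in W^{s,p}(\mathbb R^n)$ and $|\alpha|\le k$, the averages of $D^\alpha u$ over $B(y,\rho)$ converge as $\rho\to0$ for $\mu$-a.e. $y$. The jet $\operatorname{Tr}u$ formed by these limits satisfies
$$\|\operatorname{Tr}u\|_{B^\sigma_p(K)}\lesssim\|u\|_{W^{s,p}}.\tag{2}$$

For $i\in\mathbb N_0$ with $\tau<i<\sigma$, define
$$\theta_i=\frac{i-\tau}{\sigma-\tau},\qquad \frac1{r_i}=\frac{\theta_i}p+\frac{1-\theta_i}q .\tag{3}$$
Write $f^{(i)}=(f_\alpha)_{|\alpha|=i}$ and $f'=(f_\alpha)_{|\alpha|\le\tau}$. Let $Y$ be the Banach space of jets with norm
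$$\|f\|_Y=\|f\|_{B^\sigma_p(K)}+\|f'\|_{B^\tau_q(K)}+\sum_{i\in\mathbb N_0,\ \tau<i<\sigma}\|f^{(i)}\|_{r_i}.$$
The middle term is omitted if $\tau<0$, and it means $\|f_0\|_\infty$ if $q=\infty$.

### 1.3. Results

**Theorem 1.** *Under (H), $\operatorname{Tr}$ maps $W^{s,p}\cap W^{t,q}$ boundedly onto $Y$.*

Thus the two classical trace conditions must be supplemented by one Lebesgue condition for each nonnegative integer between $\tau$ and $\sigma$.

For a bounded linear surjection $X\cap Z\to Y$ and $0\le\lambda<1$, consider two properties.

**(U$_\lambda$)** There is a right inverse $R:Y\to X\cap Z$ with $R0=0$ such that, for $f\ne g$,
$$\|Rf-Rg\|_X\lesssim\|f-g\|_Y,\qquad \|Rf-Rg\|_Z\lesssim(\|f\|_Y+\|g\|_Y)^{1-\lambda}\|f-g\|_Y^\lambda .$$

**(L$_\lambda$)** For every right inverse $R$ that is defined on a ball of $Y$ and bounded in $X$, there is $c>0$ such that
$$\omega_R(\delta):=\sup_{\|f-g\|_Y\le\delta}\|Rf-Rg\|_Z\ge c\,\delta^\lambda\qquad(0<\delta<1).$$

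If both hold, we call $\lambda$ the *optimal exponent*. A uniformly continuous map on a ball is bounded. Hence (L$_\lambda$) excludes bounded linear right inverses, and also right inverses that are Hölder continuous of order greater than $\lambda$ on some ball. Property (L$_0$) excludes uniform continuity on any ball, although a continuous right inverse always exists by the Bartle–Graves theorem.

Call the parameters *supercritical* if
$$\tau<k\qquad\text{and}\qquad s-\frac np<t-\frac nq .$$
The second condition says $\sigma-\tau<d(\frac1p-\frac1q)$, so supercritical parameters satisfy $p<q$.

**Theorem 2.** *Assume (H).*

*(a) If the parameters are not supercritical, then $\operatorname{Tr}:X\cap Z\to Y$ has a bounded linear right inverse.*

*(b) If they are supercritical, then (U$_\lambda$) holds with $\lambda=r_k/q$.*

*(c) If they are supercritical and $K$ is the boundary of a bounded Lipschitz domain, then $r_k/q$ is the optimal exponent.*

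*(d) If they are supercritical and $\tau<0$, then (L$_\lambda$) holds with $\lambda=r_0/q$ for every $K$.*

I do not claim that (b) is optimal on every $d$-set when $k\ge1$.

If $K=\partial\Omega$ is a Lipschitz boundary, both theorems hold equally for the spaces on $\Omega$. Indeed, by density $\operatorname{Tr}u$ consists of the usual boundary traces of the derivatives of $u|_\Omega$. Moreover, Stein's extension operator [S1, Chapter VI] is bounded on both spaces simultaneously, by interpolation for fractional orders. Taking $s=1$ and $t=0$ recovers (1) and gives the following.

**Corollary.** *Let $\Omega$ be a bounded Lipschitz domain, $1<p<n$ and $p^*<q<\infty$. The optimal exponent for the trace map (1) is $1-\frac1p+\frac1q$. In particular, there is no bounded linear extension operator, and $W^{1,p}_0\cap L^q$ is not complemented in $(W^{1,p}\cap L^q)(\Omega)$.*

On smooth boundaries we can prescribe fewer derivatives. We can also allow $p=1$, integer $\sigma$, and homogeneous norms.

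**Theorem 3.** *Let $1\le p<q\le\infty$, $m\in\mathbb N_0$ and $s>m+\frac1p$. Let $\Gamma u=(u,\partial_\nu u,\dots,\partial_\nu^mu)|_{\partial\Omega}$, where $\nu$ is the inner normal, and put*
$$r_i=\frac{spq-q+p}{sp+i(q-p)}\quad(q<\infty),\qquad\quad r_0=\infty,\quad r_i=\frac{sp-1}{i}\quad(q=\infty,\ i\ge1).$$

*(a) If $\Omega$ is a half-space or a bounded $C^\infty$ domain, then $\Gamma$ maps $(W^{s,p}\cap L^q)(\Omega)$ boundedly onto $\prod_{i=0}^m(B^{s-i-1/p}_{p,p}\cap L^{r_i})(\partial\Omega)$.*

*(b) If $s\in\mathbb N$ and $sp<n$, then $\Gamma$ maps $(\dot W^{s,p}\cap L^q)(\mathbb R^n_+)$ boundedly onto $\prod_{i=0}^m(\dot B^{s-i-1/p}_{p,p}\cap L^{r_i})(\mathbb R^{n-1})$.*

*Suppose that $(m,q)\ne(0,\infty)$, and that $s<\frac np-\frac nq$ in (a), or $s\ne\frac np-\frac nq$ in (b). Then the optimal exponent is $r_m/q$. In all other cases there is a bounded linear right inverse.*

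As in [DGS], the homogeneous spaces are the completions of $C_c^\infty(\overline{\mathbb R^n_+})$ and $C_c^\infty(\mathbb R^{n-1})$. Since $sp<n$, each embeds in a Lebesgue space with finite exponent.

For example, the Cauchy data of $H^2\cap L^\infty$ are exactly $(H^{3/2}\cap L^\infty)\times(H^{1/2}\cap L^3)$. For $n\ge5$, no extension operator for these data is uniformly continuous on a ball.

### 1.4. Method

The idea of truncating at a height that depends on the distance to the boundary comes from [DGS], where the harmonic extension is truncated. We truncate the *data*, separately at each scale, and smooth afterwards. No derivative then falls on the nonlinearity, which makes higher orders and quantitative continuity accessible.

The resulting splitting is the one behind the Lions–Peetre identity $(L^q,L^p)_{\theta,r}=L^r$ [LP]. The linear part of the construction is a version of the Whitney operator of [JW]. The lower bound uses averaging over a discrete cube, a standard device in nonlinear Banach space geometry [BeL].

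## 2. Summation and truncation

In this section we only use that $K$ is a closed Lebesgue-null set carrying $\mu$, and that $\mu(B(x,\rho))\lesssim\rho^d$ for all $x$ and $\rho$. In particular, $K$ may be a hyperplane. We write $\mathcal M$ for the Hardy–Littlewood maximal operator on $\mathbb R^n$.

The measure $\sum_{j\in\mathbb Z}2^{-j\kappa}\mu\otimes\delta_{2^{-j}}$ gives mass $O(\rho^n)$ to $B(x,\rho)\times(0,\rho]$, so it is a Carleson measure on $\mathbb R^{n+1}_+$. Carleson's inequality [S2, Chapter II, §2] therefore gives, for $1\le p<\infty$,
$$\sum_j2^{-j\kappa}\|H_j\|_p^p\lesssim\int_{\mathbb R^n}H^p\,dx\qquad\text{if }|H_j(y)|\le H(x)\text{ whenever }|x-y|<2^{-j}.\tag{4}$$

For $g\ge0$ on $K$, put
$$V_jg(x)=2^{jd}\int_{B(x,8\cdot2^{-j})}g\,d\mu .$$
For $w\in C^\infty(\mathbb R^n)$, write $w\prec_jg$ if $|D^\beta w|\le C_\beta2^{j|\beta|}V_jg$ for all $\beta$. The constants $C_\beta$ are always independent of $j$ and of the data.

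**Lemma 4.** *Let $1\le p<\infty$, $s\ge0$ and $\sigma=s-\kappa/p$, which may have either sign. If $w_j\prec_jg_j$ for $j\ge0$, then*
$$\Big\|\sum_jw_j\Big\|_{W^{s,p}}^p\lesssim\sum_j2^{j\sigma p}\|g_j\|_p^p ,$$
*and the series converges in $W^{s,p}$ when the right side is finite. For integer $s$, the same bound holds for $\|\nabla^s\sum_jw_j\|_{L^p}^p$ and finite sums over $j\in\mathbb Z$.*

*Proof.* It suffices to treat finite sums. Hölder's inequality and Fubini's theorem give
$$\|V_jg\|_{L^p}^p\lesssim2^{-j\kappa}\|g\|_p^p.\tag{5}$$

Suppose $s$ is not an integer, and fix an integer $M>s$. By (5),
$$\|w_j\|_{L^p}+2^{-jM}\|w_j\|_{W^{M,p}}\lesssim2^{-j\kappa/p}\|g_j\|_p .$$
The claim follows from the discrete $J$-method description of $W^{s,p}=(L^p,W^{M,p})_{s/M,p}$; see [BL].

For integer $s$, put $h_j=2^{js}g_j$. Both assertions follow from
$$\Big\|\sum_jV_jh_j\Big\|_{L^p}^p\lesssim\sum_j2^{-j\kappa}\|h_j\|_p^p .$$
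For $p=1$ this follows from (5). For $p>1$, take $0\le\phi\in L^{p'}(\mathbb R^n)$, and let $H_j(y)$ be its average over $B(y,8\cdot2^{-j})$. Then $H_j(y)\lesssim\mathcal M\phi(x)$ when $|x-y|<2^{-j}$. By Fubini, Hölder and (4),
$$\int\phi\sum_jV_jh_j\,dx=C\sum_j2^{-j\kappa}\int h_jH_j\,d\mu\lesssim\Big(\sum_j2^{-j\kappa}\|h_j\|_p^p\Big)^{1/p}\|\phi\|_{L^{p'}}.$$
Duality finishes the proof. ∎

A *Whitney family of order $i$* is a sequence of linear operators $L_j:L^1_{\rm loc}(\mu)\to C^\infty(\mathbb R^n)$, $j\ge0$, with
$$L_jg\prec_j2^{-ji}|g|,\qquad \operatorname{supp}L_jg\subset\{2^{-j-1}\le\operatorname{dist}(\cdot,K)\le2^{1-j}\}.$$
These sets have bounded overlap, so $Lg=\sum_jL_jg$ is defined pointwise off $K$.

The next lemma moves $Lg$ into $Z$ by subtracting a function with zero trace.

**Lemma 5.** *Let $1\le p<q\le\infty$ and $t\ge0$, with $t=0$ if $q=\infty$. Let $(L_j)$ be a Whitney family of order $i$, where $\tau<i<\sigma$, and let $r=r_i$. There is a map $\mathcal C:L^r(\mu)\to X$ with $\mathcal C0=0$ such that each $\mathcal Cg$ is a limit in $X$ of functions vanishing near $K$. Moreover, for distinct $g,h$ in the unit ball of $L^r(\mu)$,*
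$$\|\mathcal Cg-\mathcal Ch\|_X\lesssim\|g-h\|_r,\qquad \|(Lg-\mathcal Cg)-(Lh-\mathcal Ch)\|_Z\lesssim\|g-h\|_r^{r/q}.$$

*Proof.* Put $a=\sigma-i>0$ and $b=i-\tau>0$. Let $c=\frac{ap+bq}{q-p}$ if $q<\infty$, and $c=b$ if $q=\infty$. By (3),
$$r=p+\frac{ap}c .$$
If $q<\infty$, we also have $c>b$ and $r=q-bq/c$. Define
$$T_jg=\max\{-2^{jc},\min\{g,2^{jc}\}\},\qquad \mathcal Cg=\sum_jL_j(g-T_jg).$$

The map $z\mapsto z-T_jz$ is $1$-Lipschitz and vanishes for $|z|\le2^{jc}$. Hence, pointwise on $K$,
$$\sum_j2^{jap}\big|(g-T_jg)-(h-T_jh)\big|^p\le|g-h|^p\sum_{j:\,2^{jc}<|g|+|h|}2^{jap}\lesssim|g-h|^p(|g|+|h|)^{r-p}.$$
By Hölder's inequality, the integral of the right side is at most $\|g-h\|_r^p(\|g\|_r+\|h\|_r)^{r-p}$. Taking $h=0$, Lemma 4 shows that the series defining $\mathcal Cg$ converges in $X$. Its partial sums vanish near $K$. For general $h$, Lemma 4 gives the first estimate.

Next, $Lg-\mathcal Cg=\sum_jL_jT_jg$. Suppose $q<\infty$. Splitting the following sum where $2^{jc}\simeq|g-h|$, and using $0<b<c$, we get
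$$\sum_j2^{-jbq}|T_jg-T_jh|^q\le\sum_{j\in\mathbb Z}2^{-jbq}\min\{|g-h|,2\cdot2^{jc}\}^q\lesssim|g-h|^{q-bq/c}=|g-h|^r .$$
Lemma 4 for $W^{t,q}$ gives the second estimate.

If $q=\infty$, then $c=i$, so $|L_jT_jg|\lesssim1$. The second estimate follows from bounded overlap. ∎

**Rescaling.** To prove (U$_\lambda$), it suffices to find a right inverse $R_0$ on the closed unit ball of $Y$, with $R_00=0$, that is Lipschitz into $X$ and $\lambda$-Hölder into $Z$. For $\lambda=0$ the last condition means boundedness.

Indeed, put $\hat f=f/\|f\|_Y$, $Rf=\|f\|_YR_0\hat f$ and $R0=0$. For $0<\|g\|_Y\le\|f\|_Y$,
$$Rf-Rg=\|f\|_Y(R_0\hat f-R_0\hat g)+(\|f\|_Y-\|g\|_Y)R_0\hat g,\qquad \|\hat f-\hat g\|_Y\le\frac{2\|f-g\|_Y}{\|f\|_Y}.$$
This gives (U$_\lambda$).

## 3. The trace belongs to $Y$

Assume (H). We need a Gagliardo–Nirenberg inequality on $K$ in pointwise form, because Section 5 localizes it. The interpolation of dyadic blocks used here is Oru's argument; see [BM].

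**Lemma 6.** *Let $i\in\mathbb N_0$ and $\tau<i<\sigma$. There are maps $F,G$, with values in the nonnegative functions on $K$, such that*
$$\|Fu\|_p\lesssim\|u\|_X,\qquad \|Gu\|_q\lesssim\|u\|_Z,\qquad F(u-v)\le Fu+Fv,\tag{6}$$
*and, for $u\in X\cap Z$,*
$$|(\operatorname{Tr}u)^{(i)}|\lesssim(Fu)^{\theta_i}(Gu)^{1-\theta_i}\qquad\mu\text{-a.e.}\tag{7}$$

*Proof.* Let $u=\sum_{j\ge0}\Delta_ju$ be an inhomogeneous Littlewood–Paley decomposition. On $K$, set
$$Fu=\sup_j2^{j(\sigma-i)}|\nabla^i\Delta_ju|,\qquad Gu=\sup_j2^{j(\tau-i)}|\nabla^i\Delta_ju| .$$
The third property in (6) is clear.

Since $W^{s,p}$ embeds in the Triebel–Lizorkin space $F^s_{p,\infty}$ [T], the function $U=\sup_j2^{js}|\Delta_ju|$ satisfies $\|U\|_{L^p}\lesssim\|u\|_X$. Also, $\nabla^i\Delta_ju$ is the convolution of $\Delta_ju$ with a kernel bounded by $C2^{j(n+i)}(1+2^j|z|)^{-n-1}$. Therefore
$$H_j(y):=2^{j(s-i)}|\nabla^i\Delta_ju(y)|\lesssim\mathcal MU(x)\qquad\text{for }|x-y|<2^{-j}.$$
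By (4),
$$\|Fu\|_p^p\le\sum_j2^{-j\kappa}\|H_j\|_p^p\lesssim\|u\|_X^p .$$
The same argument bounds $G$ when $q<\infty$. For $Z=L^\infty$, use Bernstein's inequality.

The partial sums of $\sum_j\Delta_ju$ are smooth and converge to $u$ in $X$. By (2), a subsequence of their traces converges $\mu$-a.e. Hence
$$|(\operatorname{Tr}u)^{(i)}|\le\sum_j|\nabla^i\Delta_ju|\le\sum_{j\in\mathbb Z}\min\{2^{-j(\sigma-i)}Fu,\ 2^{j(i-\tau)}Gu\}\lesssim(Fu)^{\theta_i}(Gu)^{1-\theta_i}.\qquad∎$$

Hölder's inequality now gives $\|(\operatorname{Tr}u)^{(i)}\|_{r_i}\lesssim\|u\|_X^{\theta_i}\|u\|_Z^{1-\theta_i}$. The two Besov terms of $\|\operatorname{Tr}u\|_Y$ are bounded by (2), applied to $X$ and to $Z$. When $q=\infty$, the bound $\|(\operatorname{Tr}u)_0\|_\infty\le\|u\|_{L^\infty}$ is immediate. Thus $\operatorname{Tr}:X\cap Z\to Y$ is bounded.

## 4. Extension: proofs of Theorems 1, 2(a) and 2(b)

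Choose smooth functions $\chi_j$ with $|D^\beta\chi_j|\lesssim2^{j|\beta|}$ that equal $1$ where $\operatorname{dist}(\cdot,K)\le2^{-j}$ and vanish where $\operatorname{dist}(\cdot,K)\ge2^{1-j}$. Put $\psi_j=\chi_j-\chi_{j+1}$.

Fix $0\le\phi\in C_c^\infty(B(0,8))$ with $\phi=1$ on $B(0,4)$. For $j\ge0$ and $\operatorname{dist}(x,K)<3\cdot2^{-j}$, let
$$\Lambda_j(x,y)=\frac{\phi(2^j(x-y))}{\int\phi(2^j(x-z))\,d\mu(z)} .$$
The denominator is comparable to $2^{-jd}$. Consequently,
$$\int\Lambda_j(x,y)\,d\mu(y)=1,\qquad |D_x^\beta\Lambda_j(x,y)|\lesssim2^{j(d+|\beta|)}\mathbf 1_{\{|x-y|<8\cdot2^{-j}\}} .$$
Therefore
$$L^\alpha_jg(x)=\psi_j(x)\int\Lambda_j(x,y)\frac{(x-y)^\alpha}{\alpha!}\,g(y)\,d\mu(y)$$
is a Whitney family of order $|\alpha|$. Let $L^\alpha=\sum_jL_j^\alpha$. These operators do not depend on $s$ or $p$.

The next lemma is essentially in [JW]. We prove it because we need this particular operator.

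**Lemma 7.** *Let $1<p<\infty$ and let $\sigma>0$ be noninteger. Then $Ef=\sum_{|\alpha|<\sigma}L^\alpha f_\alpha$ is bounded from $B^\sigma_p(K)$ to $W^{s,p}$, and $\operatorname{Tr}Ef=f$.*

*Proof.* Put $A_j(x)=\int\Lambda_j(x,y)P_yf(x)\,d\mu(y)$, so that $Ef=\sum_j\psi_jA_j$. Let $w_0=\chi_0A_0$, and let $w_j=\chi_j(A_j-A_{j-1})$ for $j\ge1$. Then
$$\sum_{j=0}^Jw_j=\sum_{j=0}^{J-1}\psi_jA_j+\chi_JA_J .\tag{8}$$
This sum equals $A_J$ near $K$, and it converges pointwise to $Ef$ off $K$.

Taylor's formula for polynomials gives
$$P_yf(x)-P_zf(x)=\sum_{|\alpha|\le k}Q_\alpha f(y,z)\frac{(x-y)^\alpha}{\alpha!}.\tag{9}$$
For $j\ge1$,
$$w_j(x)=\chi_j(x)\iint\Lambda_j(x,y)\Lambda_{j-1}(x,z)\big(P_yf(x)-P_zf(x)\big)\,d\mu(z)\,d\mu(y).$$
Hence $w_j\prec_jg_j$, where
$$g_j(y)=\sum_{|\alpha|\le k}2^{j(d-|\alpha|)}\int_{B(y,24\cdot2^{-j})}|Q_\alpha f(y,z)|\,d\mu(z).$$
Hölder's inequality and summation of a geometric series give
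$$\sum_{j\ge1}2^{j\sigma p}\|g_j\|_p^p\lesssim\sum_\alpha\sum_{j\ge1}2^{j(d+(\sigma-|\alpha|)p)}\iint_{|y-z|<24\cdot2^{-j}}|Q_\alpha f|^p\,d\mu\,d\mu\lesssim\|f\|_{B^\sigma_p(K)}^p.\tag{10}$$
Also $w_0\prec_0\sum_\alpha|f_\alpha|$. By Lemma 4, the sums (8) converge to $Ef$ in $W^{s,p}$, with the required bound.

Finally, for $y\in K$ and $x$ near $y$,
$$A_J(x)-P_yf(x)=\int\Lambda_J(x,z)\big(P_zf(x)-P_yf(x)\big)\,d\mu(z).$$
Differentiating at $x=y$ and using (9), we obtain
$$|D^\alpha A_J(y)-f_\alpha(y)|\lesssim2^{J|\alpha|}g_J(y).$$
Since $|\alpha|<\sigma$, this tends to zero in $L^p(\mu)$ by (10). By (2), $\operatorname{Tr}Ef=f$. ∎

Now let $f\in Y$, and decompose
$$Ef=E'f'+\sum_{\tau<|\alpha|\le k}L^\alpha f_\alpha,\qquad E'f'=\sum_{|\alpha|\le\tau}L^\alpha f_\alpha .\tag{11}$$
Lemma 7 gives $\|Ef\|_X\lesssim\|f\|_Y$.

We also have $\|E'f'\|_Z\lesssim\|f\|_Y$. If $\tau>0$, this is Lemma 7 for $(t,q)$. If $\tau<0$, then $E'f'=0$. If $q=\infty$, it follows from $|L^0f_0|\lesssim\|f_0\|_\infty$.

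**Parameters that are not supercritical.** We show that $E:Y\to Z$ is bounded. One of the following cases occurs.

1. If $\tau\ge k$, the sum over $\tau<|\alpha|\le k$ in (11) is empty.
2. If $q\le p$, Lemma 4 and $\mu(K)<\infty$ give $\|L^\alpha f_\alpha\|_Z\lesssim\|f_\alpha\|_q\lesssim\|f_\alpha\|_p$ for $|\alpha|>\tau$.
3. If $p<q<\infty$ and $s-n/p\ge t-n/q$, then $X\subset Z$ by the Sobolev embedding [T, §2.7.1].
4. If $q=\infty$ and $sp\ge n$, then $ir_i=\sigma p\ge d$ for $1\le i\le k$. For $|\alpha|=i$, Hölder's inequality gives $|L_j^\alpha f_\alpha|\lesssim2^{j(d/r_i-i)}\|f_\alpha\|_{r_i}\le\|f_\alpha\|_{r_i}$. Now use bounded overlap.

Thus $E$ is a bounded linear right inverse.

**Supercritical parameters.** Let $\mathcal C^\alpha$ be the map of Lemma 5 for the family $(L_j^\alpha)$. Define
$$R_0f=Ef-\sum_{\tau<|\alpha|\le k}\mathcal C^\alpha f_\alpha=E'f'+\sum_{\tau<|\alpha|\le k}\big(L^\alpha f_\alpha-\mathcal C^\alpha f_\alpha\big).$$
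The first expression shows that $\operatorname{Tr}R_0f=f$, and that $R_0$ is Lipschitz from the unit ball of $Y$ into $X$. Since $p<q$, we have $r_i\ge r_k$ for $i\le k$. The second expression therefore shows that $R_0$ is $(r_k/q)$-Hölder from that ball into $Z$. Rescaling gives (U$_{r_k/q}$).

In both cases $\operatorname{Tr}$ is onto. This proves Theorems 1, 2(a) and 2(b). ∎

## 5. Optimality: proofs of Theorems 2(c) and 2(d)

### 5.1. A criterion

**Proposition 8.** *Let $p<q$, $0<\theta<1$ and $\frac1r=\frac\theta p+\frac{1-\theta}q$. Suppose that $\|f\|_Y=\|\pi f\|_r+[f]$, where $\pi$ is linear and $[\,\cdot\,]$ is a seminorm. Assume the following.*

*(i) There are maps $F,G$ satisfying (6) such that $|\pi\operatorname{Tr}u|\lesssim(Fu)^\theta(Gu)^{1-\theta}$ a.e. for all $u\in X\cap Z$.*

*(ii) For each $N$ there are disjoint measurable sets $S_1,\dots,S_N$ and elements $g^1,\dots,g^N\in Y$ such that $\pi g^l$ vanishes off $S_l$, $\|\pi g^l\|_r=1$ and $[g^l]\le1/N$.*

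*Then (L$_{r/q}$) holds.*

*Proof.* Let $R$ be a right inverse on $\{\|f-f^0\|_Y\le2\rho\}$ that is bounded in $X$. For $\varepsilon\in\{\pm1\}^N$ we have $\|\sum_l\varepsilon_lg^l\|_Y\le N^{1/r}+1$. We may therefore define
$$u_\varepsilon=R\Big(f^0+\rho N^{-1/r}\sum_l\varepsilon_lg^l\Big).$$
By (6), there is a constant $A$, independent of $N$ and $\varepsilon$, with
$$\sum_l\int_{S_l}(Fu_\varepsilon)^p\,d\mu\le A.$$

Let $\varepsilon^l$ be $\varepsilon$ with its $l$-th sign reversed. For fixed $l$, the map $\varepsilon\mapsto\varepsilon^l$ is a bijection of the cube. Averaging over $(\varepsilon,l)$, we find a pair with
$$\int_{S_l}\big((Fu_\varepsilon)^p+(Fu_{\varepsilon^l})^p\big)\,d\mu\le\frac{2A}N .$$

Put $v=u_\varepsilon-u_{\varepsilon^l}$. Then $\|Fv\|_{L^p(S_l)}\lesssim N^{-1/p}$ and $\operatorname{Tr}v=\pm2\rho N^{-1/r}g^l$. Since $\|g^l\|_Y\le2$, we also have $\|v\|_Z\le\omega_R(4\rho N^{-1/r})$. By (i) and Hölder's inequality on $S_l$,
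$$2\rho N^{-1/r}=\|\pi\operatorname{Tr}v\|_{L^r(S_l)}\lesssim N^{-\theta/p}\,\omega_R(4\rho N^{-1/r})^{1-\theta}.$$
Because $\frac1r-\frac\theta p=\frac{1-\theta}q$, this gives $\omega_R(4\rho N^{-1/r})\ge cN^{-1/q}$ for all $N$. Monotonicity of $\omega_R$ finishes the proof. ∎

### 5.2. Test data

Assume supercritical parameters. We apply Proposition 8 with $\pi f=f^{(0)}$ for part (d), and with $\pi f=f^{(k)}$ for part (c). In each case $[f]$ is the sum of the other terms of $\|f\|_Y$.

Hypothesis (i) is Lemma 6. Since $K$ is infinite, (ii) follows from this statement:

$(*)$ For every ball $B$ centred on $K$, the ratio $[\operatorname{Tr}\Phi]/\|\pi\operatorname{Tr}\Phi\|_r$ can be made arbitrarily small with $\Phi\in C_c^\infty(B)$.

Put $\gamma=(\sigma-\tau)/(\frac1p-\frac1q)$. Supercriticality gives $0<\gamma<d$. By (3),
$$e:=\sigma-\frac\gamma p=\tau-\frac\gamma q=i-\frac\gamma{r_i}\qquad(\tau<i<\sigma).\tag{12}$$

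Suppose that $0<\rho\le1$, that $|D^\beta\Phi|\lesssim A\rho^{-|\beta|}$ for all $\beta$, and that $\operatorname{supp}\Phi$ has Lebesgue measure at most $v$. Interpolation between integer orders gives
$$\|\Phi\|_X\lesssim A\rho^{-s}v^{1/p},\qquad\|\Phi\|_Z\lesssim A\rho^{-t}v^{1/q}.\tag{13}$$
Fix $\zeta\in C_c^\infty(B(0,1))$ with $\zeta=1$ on $B(0,\frac12)$.

**Proof of (d).** Let $y$ be the centre of $B$. For small $\rho$, put $\Phi(x)=\rho^e\zeta((x-y)/\rho)$ and $h=\rho^{d-\gamma}$. By (12) and (13),
$$\|\Phi\|_X\lesssim h^{1/p},\qquad\|\nabla^i\Phi\|_{r_i}\lesssim h^{1/r_i}\quad(1\le i\le k),\qquad\|\Phi\|_{r_0}\gtrsim h^{1/r_0}.$$
There is no $B^\tau_q$ term, because $\tau<0$. We have $r_0>p$, and $r_0>r_i$ for $i\ge1$. Using (2) and letting $\rho\to0$ proves $(*)$. ∎

**Proof of (c).** If $k=0$, then $\tau<0$ and (d) applies. So let $k\ge1$. Here $d=n-1$ and $\kappa=1$. We use many bumps, placed where $K$ is almost flat.

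Fix $h,\eta\in(0,1)$. The implicit constants below do not depend on $h$, $\eta$ or $\rho$.

By Rademacher's theorem, for a.e. $y\in K$ there is a unit vector $\nu_y$ such that $(x-y)\cdot\nu_y=o(|x-y|)$ as $x\to y$ in $K$. Hence there are $\rho_0>0$ and a set $S\subset K\cap\frac12B$ with outer measure $\mu^*(S)>0$ such that
$$|(x-y)\cdot\nu_y|\le\eta|x-y|\qquad(y\in S,\ x\in K\cap B(y,\rho_0)).$$

A maximal $2\rho$-separated subset of $S$ has at least $c\mu^*(S)\rho^{-d}$ points. Since $0<\gamma<d$, for sufficiently small $\rho<\min\{\rho_0,1\}$ we can select $y_1,\dots,y_M\in S$ with
$$h\rho^{\gamma-d}\le M\le2h\rho^{\gamma-d},$$
such that the balls $B(y_l,\rho)$ are disjoint and contained in $B$. Define
$$z_l(x)=\frac{(x-y_l)\cdot\nu_{y_l}}\rho,\qquad \Phi(x)=\rho^e\sum_{l=1}^M\zeta\Big(\frac{x-y_l}\rho\Big)z_l(x)^k,\qquad f=\operatorname{Tr}\Phi .$$
We estimate each term of $\|f\|_Y$, using (12) throughout.

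*The top derivatives.* On $B(y_l,\rho/2)$ we have $|\nabla^k\Phi|\simeq\rho^{e-k}$. Therefore
$$\|f^{(k)}\|_{r_k}\gtrsim\rho^{e-k}(h\rho^\gamma)^{1/r_k}=h^{1/r_k}.$$

*The $B^\sigma_p$ term.* By (2) and (13),
$$\|f\|_{B^\sigma_p(K)}\lesssim\rho^{e-s}(h\rho^{\gamma+1})^{1/p}=h^{1/p}.$$

*The derivatives of order $\tau<i<k$.* On $K\cap B(y_l,\rho)$ we have $|z_l|\le\eta$, and so $|\nabla^i\Phi|\lesssim\eta\rho^{e-i}$. Hence $\|f^{(i)}\|_{r_i}\lesssim\eta$.

*The $B^\tau_q$ term, when $\tau\ge0$.* Fix $\xi\in C_c^\infty(-3,3)$ with $\xi=1$ on $[-2,2]$. Obtain $\tilde\Phi$ from $\Phi$ by multiplying its $l$-th term by $\xi(z_l/\eta)$. Then $\tilde\Phi=\Phi$ near $K$. Moreover, $|D^\beta\tilde\Phi|\lesssim\rho^e\eta^k(\eta\rho)^{-|\beta|}$, and $\operatorname{supp}\tilde\Phi$ has measure $O(\eta\rho^{\gamma+1})$. By the trace bound for $Z$ and (13),
$$\|f'\|_{B^\tau_q(K)}\lesssim\|\tilde\Phi\|_Z\lesssim\rho^e\eta^k(\eta\rho)^{-t}(\eta\rho^{\gamma+1})^{1/q}=\eta^{k-\tau}.$$

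Altogether,
$$\frac{[f]}{\|f^{(k)}\|_{r_k}}\lesssim h^{1/p-1/r_k}+h^{-1/r_k}\big(\eta+\eta^{k-\tau}\big).$$
We have $r_k>p$ and $k>\tau$. Choosing first $h$ and then $\eta$ small proves $(*)$. Together with (b), this proves (c). ∎

For the Corollary, note that $k=0$ and $r_0/q=1-\frac1p+\frac1q$. A closed complement of the kernel $W^{1,p}_0\cap L^q$ would yield a bounded linear right inverse, by the open mapping theorem.

## 6. Proof of Theorem 3

First let $\Omega=\mathbb R^n_+$. Take $K=\mathbb R^{n-1}$, $d=n-1$, $Z=L^q$, $\sigma=s-\frac1p$ and $\tau=-\frac1q$. For $i>\tau$, the exponents in the theorem are those of (3). Let $Y$ be the product space in the theorem, with the sum norm.

In case (a), $X=W^{s,p}$ and $j$ ranges over $\mathbb N_0$. In case (b), $X=\dot W^{s,p}$ and $j$ ranges over $\mathbb Z$. Lemma 5 remains valid in case (b): its pointwise estimates hold for sums over $\mathbb Z$, and the last assertion of Lemma 4 applies to both $X$ and $Z$.

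**Boundedness of the trace.** The Besov bounds are the classical trace theorem; see [T], and [MR] for Uspenskiĭ's case $p=1$, $s\in\mathbb N$.

For a function $v$ on $(0,\infty)$, let $|v|_{s,p}$ be its top-order Sobolev or Slobodeckij seminorm. The Sobolev embedding on $(0,1)$, rescaled to $(0,\rho)$, gives
$$|v^{(i)}(0)|\lesssim\rho^{\sigma-i}|v|_{s,p}+\rho^{\tau-i}\|v\|_{L^q}\qquad(\rho>0,\ i\le m).$$
Put
$$Fu(x')=|u(x',\cdot)|_{s,p},\qquad Gu(x')=\|u(x',\cdot)\|_{L^q}.$$
These maps satisfy (6) by Fubini's theorem; for fractional $s$, use the Fubini property [T, §2.5.13]. For $i>\tau$, optimizing in $\rho$ gives
$$|\partial_n^iu(\cdot,0)|\lesssim(Fu)^{\theta_i}(Gu)^{1-\theta_i}.\tag{14}$$
Hölder's inequality yields the $L^{r_i}$ bound. In the remaining case $(i,q)=(0,\infty)$, let $\rho\to0$.

**The linear extension.** Choose $\varphi\in C_c^\infty(\mathbb R^{n-1})$ supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,\lceil s\rceil$. Put $\varphi_j=2^{jd}\varphi(2^j\cdot)$. With cutoffs as in Section 4, now depending only on $x_n$, define
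$$A_j^ig(x)=\frac{x_n^i}{i!}(\varphi_j*\varphi_j*g)(x'),\qquad L_j^i=\psi_jA_j^i,\qquad L^i=\sum_jL_j^i .$$
Then $(L^i_j)$ is a Whitney family of order $i$. Since
$$\varphi_j*\varphi_j-\varphi_{j-1}*\varphi_{j-1}=(\varphi_j+\varphi_{j-1})*(\varphi_j-\varphi_{j-1}),$$
we have
$$w_j:=\chi_j(A_j^i-A_{j-1}^i)g\ \prec_j\ 2^{-ji}|(\varphi_j-\varphi_{j-1})*g| .$$
In case (a), replace $w_0$ by $\chi_0A_0^ig\prec_0|g|$.

By the vanishing moments, the standard local means estimate bounds
$$\sum_j2^{j(\sigma-i)p}\|(\varphi_j-\varphi_{j-1})*g\|_p^p$$
by $C\|g\|^p_{B^{\sigma-i}_{p,p}}$ in case (a), and by $C\|g\|^p_{\dot B^{\sigma-i}_{p,p}}$ in case (b). Lemma 4 shows that $\sum_jw_j$ converges in $X$, with the corresponding bound.

The partial sums telescope as in (8). In case (b), the sum over $|j|\le J$ has the additional term $-\chi_{-J}A^i_{-J-1}g$. This term and its boundary data tend to zero locally uniformly, because $g$ lies in a Lebesgue space with finite exponent. Thus $\sum_jw_j=L^ig$.

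The $i$-th component of $\Gamma A_J^ig$ is $\varphi_J*\varphi_J*g$, and its other components vanish. Letting $J\to\infty$, we see that $\Gamma L^ig$ has $i$-th component $g$ and all other components zero. Hence $Ef=\sum_{i\le m}L^if_i$ is bounded into $X$, and $\Gamma Ef=f$.

**The nonlinear extension.** With $\mathcal C^i$ from Lemma 5, put
$$R_0f=Ef-\sum_{\tau<i\le m}\mathcal C^if_i ,$$
restricted to $\mathbb R^n_+$. The only term left uncorrected is $L^0f_0$ when $q=\infty$, and it is bounded by $C\|f_0\|_\infty$.

If $(m,q)=(0,\infty)$, then $R_0=E$ is a bounded linear right inverse. Otherwise, Lemma 5 and rescaling give (U$_{r_m/q}$). In particular, $\Gamma$ is onto.

Suppose that $s\ge\frac np-\frac nq$ in (a), or $s=\frac np-\frac nq$ in (b). Then $E$ itself is bounded into $L^q$. For $q<\infty$ this is the Sobolev embedding, and for $q=\infty$ it is the estimate in case 4 of Section 4.

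**Optimality.** Apply Proposition 8 to $\Gamma$, with $\pi f=f_m$. Hypothesis (i) is (14).

For (ii), take $f=(0,\dots,0,\zeta(\cdot/\rho))$ with $0\ne\zeta\in C_c^\infty(\mathbb R^{n-1})$. By scaling,
$$\frac{[f]}{\|f_m\|_{r_m}}\lesssim\rho^{\,d/p-(\sigma-m)-d/r_m}=\rho^{(1-\theta_m)(n/p-n/q-s)} .$$
This holds for $\rho\le1$ in case (a), and for all $\rho>0$ in case (b). If the exponent is positive, let $\rho\to0$. If it is negative in case (b), let $\rho\to\infty$. Normalized disjoint translates give (ii), and so (L$_{r_m/q}$) holds.

**Smooth bounded domains.** Use finitely many boundary normal charts $(x',x_n)\mapsto y(x')+x_n\nu(y(x'))$. In these charts $\partial_\nu^i$ becomes $\partial_n^i$.

Define $F$ and $G$ along the normal segments, after multiplying $u$ by a cutoff that is supported in a collar and equals $1$ near $\partial\Omega$. Then (6) and (14) hold on $\partial\Omega$, which gives boundedness of the trace.

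To extend, split the data by a smooth partition of unity, and extend each piece in its chart. Multiply each extension by a fixed cutoff that is supported in the chart and equals $1$ near the support of the corresponding partition function. Transport the results to $\Omega$ and add them. All these operations, other than the half-space extension, are linear and bounded in each of the relevant norms. They therefore preserve linearity and (U$_\lambda$).

The test data for optimality have arbitrarily small supports, so they can be placed in one chart. Proposition 8 applies as before. ∎
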